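\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\bh}{\mathcal{B(H)}}
\newcommand{\bk}{\mathcal{B(K)}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\hr}{\hat\rho}
\newcommand{\hs}{\hat\sigma}
\newcommand{\ho}{\hat\omega}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Optimal stability of DPI]{Optimal stability of the Data Processing Inequality for $\alpha$-$z$ R\'enyi relative entropies}
\author{Claude}
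\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well two quantum states can be recovered from a channel that nearly preserves their $\alpha$-$z$ R\'enyi relative entropy. We find all $(\alpha,z)$ for which the Data Processing Inequality admits a remainder term that is uniform in the states, the channel and the dimension, and for each of them we find the optimal power of the infidelity of recovery. For $\alpha>1$ the recovery is performed by the Petz map or, on one edge of the range, by an average of rotated Petz maps. We also show that for faithful states equality implies exact recovery on the whole range of the inequality, apart from two points.
\end{abstract}

\maketitle

\section{Introduction}

The Data Processing Inequality (DPI) says that a relative entropy of two quantum states $\rho,\sigma$ cannot grow under a quantum channel $\E:\bh\to\bk$. This paper is about the case where it decreases only a little. Throughout we write $\hr:=\E(\rho)$ and $\hs:=\E(\sigma)$. For $\alpha\in(0,1)\cup(1,\infty)$ and $z>0$ put $p:=\frac{\alpha}{z}$ and $q:=\frac{1-\alpha}{z}$. The \emph{$\alpha$-$z$ R\'enyi relative entropy} \cite{AD15} is
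\[
D_{\alpha,z}(\rho||\sigma):=\frac{1}{\alpha-1}\log Q(\rho||\sigma),\qquad Q(\rho||\sigma):=\tr(\sigma^{\frac q2}\rho^p\sigma^{\frac q2})^z .
\]
When $\alpha>1$ we always assume that the support of $\rho$ lies in that of $\sigma$, and negative powers are taken on supports. The choices $z=1$ and $z=\alpha$ give the Petz and the sandwiched R\'enyi relative entropies. The range of DPI was found by Zhang.

\begin{thm}\cite[Theorem 1.2]{Zha20a}\label{thm:DPI}
The inequality $D_{\alpha,z}(\hr||\hs)\le D_{\alpha,z}(\rho||\sigma)$ holds for all $(\rho,\sigma,\E)$ if and only if one of the following holds:
\begin{enumerate}
\item $0<\alpha<1$ and $z\ge\max\{\alpha,1-\alpha\}$;
\item $\alpha>1$ and $\max\{\frac\alpha2,\alpha-1\}\le z\le\alpha$.
\end{enumerate}
\end{thm}

For the Umegaki relative entropy, Petz \cite{Pet86,Pet88} showed that equality in DPI holds exactly when some channel maps $(\hr,\hs)$ back to $(\rho,\sigma)$. One can then use the \emph{Petz map} $\R_0$, which belongs to the family of rotated Petz maps \cite{Wil15}
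\[
\R_t(y):=\sigma^{\frac12+it}\E^\dagger\big(\hs^{-\frac12-it}y\,\hs^{-\frac12+it}\big)\sigma^{\frac12-it},\qquad t\in\mathbb R.
\]
These are channels on the operators supported under $\hs$, and $\R_t(\hs)=\sigma$.

For $D_{\alpha,z}$, Zhang \cite{Zha20b} gave algebraic conditions for equality, extending the work of Leditzky, Rouz\'e and Datta \cite{LRD17}; see also \cite{Che20}. These conditions were seen to give a recovery map only at $\alpha=z=2$. Building on the sandwiched case \cite{Jen17}, Hiai and Jen\v cov\'a \cite{HJ24} proved that equality implies recovery, under conditions on the supports, outside the point $(\frac12,\frac12)$ and the line $z=\alpha-1$. Their theorem was extended to positive maps by van Luijk and Wilming \cite{LW26} and, on von Neumann algebras, by Jen\v cov\'a and van Luijk \cite{JL26}. All of these results concern exact equality.

For the Umegaki relative entropy much more is true: its decrease controls the fidelity of recovery with an absolute constant \cite{FR15,Wil15,JRSWW18}. For the Petz and sandwiched R\'enyi relative entropies, stability estimates were obtained by Carlen and Vershynina \cite{CV18} and by Gao and Wilde \cite{GW21}. Their constants depend on the states, through quantities such as $\tr\rho^2\sigma^{-1}$ or the norm of the relative modular operator. To our knowledge, an estimate with a constant independent of the states was known only at $\alpha=z=2$ \cite{GLMR24,Bha23}; see also \cite{CS21}.

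\medskip

We decide for every $(\alpha,z)$ whether such an estimate exists, and with which exponent. Let $F(\rho,\tau):=\|\rho^{\frac12}\tau^{\frac12}\|_1$ be the fidelity. The error of recovery and the gap in DPI are measured by
\[
\delta:=\min_{\R}\big\{2-F(\rho,\R(\hr))-F(\sigma,\R(\hs))\big\},\qquad
\Gamma:=\big|Q(\rho||\sigma)^{\frac1{z_*}}-Q(\hr||\hs)^{\frac1{z_*}}\big|,
\]
where $\R$ runs over all channels from $\bk$ to $\bh$ and $z_*:=\min\{1,z\}$. We call a pair $(\alpha,z)$ of Theorem \ref{thm:DPI} \emph{regular} if $\alpha<1$ and $z>\max\{\alpha,1-\alpha\}$, or if $\alpha>1$ and $z>\alpha-1$. Let $\mu$ be the probability measure $\pi^{-\frac12}e^{-t^2}dt$ on $\mathbb R$.

\begin{thm}\label{thm:main}
Let $(\alpha,z)$ be as in Theorem \ref{thm:DPI} and set
\[
\kappa:=\begin{cases}2\max\{1,z\}&\text{if }\alpha<1,\\ \max\{\alpha,\frac\alpha z\}&\text{if }\alpha>1.\end{cases}
\]
\begin{enumerate}[label=(\roman*)]
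\item If $(\alpha,z)$ is regular, there is a constant $C$, depending only on $(\alpha,z)$, such that
\begin{equation}\label{eq:main}
\delta^{\kappa}\le C\,\Gamma\qquad\text{for all }(\rho,\sigma,\E).
\end{equation}
For $\alpha>1$ we have more precisely
\begin{equation}\label{eq:petz}
\big(1-F(\rho,\R(\hr))\big)^{\kappa}\le C\,\Gamma,
\end{equation}
where $\R=\R_0$ if $z>\frac\alpha2$, and $\R=\int\R_t\,d\mu(t)$ if $z=\frac\alpha2$. If $z=\alpha>1$, then \eqref{eq:petz} holds for every positive trace preserving map $\E$.
\item If $(\alpha,z)$ is regular, then \eqref{eq:main} fails for every exponent smaller than $\kappa$. If $\alpha>1$ and $z<1$, it also fails, for every exponent, when the power $\frac1z$ in $\Gamma$ is replaced by a smaller positive number.
\item If $(\alpha,z)$ is not regular, there is a triple $(\rho,\sigma,\E)$ with $\Gamma=0$ and $\delta>0$.
\item The implication $\Gamma=0\Rightarrow\delta=0$ holds for all channels and all faithful $\rho,\sigma$ if and only if $(\alpha,z)\notin\{(\frac12,\frac12),(2,1)\}$.
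\end{enumerate}
\end{thm}

\begin{rem}
For $\alpha<1$ one has $Q\le1$, so $\Gamma$ is at most $\frac{1-\alpha}{z_*}$ times the decrease of $D_{\alpha,z}$. Thus (i) gives, for regular pairs and arbitrary supports,
\[
D_{\alpha,z}(\rho||\sigma)-D_{\alpha,z}(\hr||\hs)\ge c_{\alpha,z}\,\delta^{2\max\{1,z\}} .
\]
For the sandwiched case with $\alpha>1$, and for the Petz case with $1<\alpha<2$, it gives
\[
Q(\rho||\sigma)-Q(\hr||\hs)\ge c_{\alpha,z}\big(1-F(\rho,\R_0(\hr))\big)^\alpha .
\]
\end{rem}

\begin{rem}
The examples in (ii) and (iii) have dimension at most $8$, and by continuity they can be approximated by faithful states. So faithfulness does not improve the exponents, and for non-regular pairs it does not give any uniform modulus of stability. In (iv), the new part is the half-line $z=\alpha-1$, $\alpha>2$. Failure at the two exceptional points is known; see \cite{HM17}.

We do not optimize $C$. The optimality of $\kappa$ refers to the fidelity, and we do not claim it for the resulting bounds in trace distance. The extension of (i) to positive maps remains open outside $z=\alpha>1$.
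\end{rem}

The proof attaches to $(\rho,\sigma,\E)$ a holomorphic function of two variables, of modulus at most $1$ on a product of strips, whose value at one point is a power of the ratio of the two values of $Q$. Harnack's inequality carries near equality from this point to others, where it says something about recovery. Complex interpolation was used for DPI by Beigi \cite{Bei13} and M\"uller-Hermes and Reeb \cite{MR17}, for its equality case by Jen\v cov\'a \cite{Jen17}, and for recovery in \cite{Wil15,JRSWW18}. Uniform convexity of Schatten norms appears in this context in \cite{HJ24}. For the Umegaki relative entropy, Yang \cite{Yan26} recently applied the Poisson formula to a function of one variable of the same kind as ours.

Section \ref{sect:lemmas} contains the lemmas, including the construction of this function. Theorem \ref{thm:main} is proved in Section \ref{sect:proof}.

\medskip

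\textbf{Notations}. All Hilbert spaces are finite-dimensional. A channel is a completely positive trace preserving map, and $\E^\dagger$ is the adjoint of $\E$ for the inner product $\langle x,y\rangle=\tr x^*y$. We write $\|\cdot\|_r$ for the Schatten norms, also of rectangular matrices, with the convention $\frac10=\infty$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $(\alpha,z)$. We put
\[
s:=|q|,\qquad m:=2\max\{1,z\},\qquad S:=\{w\in\mathbb C:0\le\Re w\le\tfrac12\}.
\]
Note that $p+q=\frac1z$, and that $z>\frac12$ for regular pairs.

\section{Some lemmas}\label{sect:lemmas}

We first collect four standard facts.

\begin{lem}\label{lem:standard}
\begin{enumerate}[label=(\alph*)]
\item (Three lines theorem; see \cite{Bei13}.) Let $f$ be a matrix-valued function, bounded and holomorphic on the strip $0\le\Re\zeta\le a$. Suppose that $\|f(it)\|_{r_0}\le M_0$ and $\|f(a+it)\|_{r_1}\le M_1$ for all $t$, where $1\le r_0,r_1\le\infty$. Then $\|f(\zeta)\|_r\le M_0^{1-\theta}M_1^\theta$, where $\theta=\frac{\Re\zeta}a$ and $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$.
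\item (Harnack's inequality and the Poisson formula.) Let $\varphi\ge0$ be bounded and harmonic on a closed vertical strip. If $\zeta_0,\zeta$ are interior points and $c+i\mathbb R$ is a boundary line, then
\[
\varphi(\zeta)\le C\varphi(\zeta_0)\quad\text{and}\quad\int\varphi(c+it)\,d\mu(t)\le C\varphi(\zeta_0),
\]
where $C$ depends only on the strip and the points.
\item (Powers--St\o rmer inequality \cite{PS70}.) If $x,y\ge0$, then $\|x^{\frac12}-y^{\frac12}\|_2^2\le\|x-y\|_1$.
\item If $\xi,\eta$ are matrices of the same size with $\|\xi\|_2=\|\eta\|_2=1$, then $1-F(\xi^*\xi,\eta^*\eta)\le\frac12\|\xi-\eta\|_2^2$.
\end{enumerate}
\end{lem}

The second bound in (b) holds because the Poisson kernel of a strip decays only exponentially. Part (d) follows from $|\tr\xi^*\eta|\le F(\xi^*\xi,\eta^*\eta)$. All the functions to which we apply (a) and (b) are finite sums of exponentials $e^{\lambda\zeta}$ with real $\lambda$, or real parts of such sums. They are therefore bounded on vertical strips.

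\begin{lem}\label{lem:convex}
Let $z>\frac12$. Let $\tau$ be a state, $W$ an isometry and $\|Y\|_{2z}\le1$. For $n_1,n_2>0$ put $N=\max\{n_1,n_2\}$ and $\ve=|n_1-n_2|/N$. Then
\[
\|n_1Y-n_2W\tau^{\frac1{2z}}\|_{2z}^m\lesssim N^m\Big(1-\Re\tr\big(\tau^{1-\frac1{2z}}W^*Y\big)+\ve\Big).
\]
\end{lem}

\begin{proof}
Put $Y_0=W\tau^{\frac1{2z}}$ and $\eta=1-\Re\tr(\tau^{1-\frac1{2z}}W^*Y)\in[0,2]$. H\"older's inequality gives $\|\frac{Y+Y_0}2\|_{2z}\ge1-\frac\eta2$. By uniform convexity (\cite{McC67} for $z\ge1$, \cite{BCL94} for $z\le1$),
\[
\Big\|\frac{Y+Y_0}2\Big\|_{2z}^m+\min\{1,2z-1\}\Big\|\frac{Y-Y_0}2\Big\|_{2z}^m\le1 .
\]
Hence $\|Y-Y_0\|_{2z}^m\lesssim\eta$. Finally, $\|n_1Y-n_2Y_0\|_{2z}\le N(\|Y-Y_0\|_{2z}+\ve)$ and $\ve^m\le\ve$.
\end{proof}

The next two lemmas turn estimates in trace norm into recovery.

\begin{lem}\label{lem:gram}
If $\hr$ is faithful, then $\delta\le\|\E(\rho^{\frac12}\sigma^{\frac12})-\hr^{\frac12}\hs^{\frac12}\|_1$.
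\end{lem}

\begin{proof}
Write $\E=\sum_{j=1}^dK_j\cdot K_j^*$, adding zero terms so that $d\ge2\dim\kk$. For $\tau\in\{\rho,\sigma\}$ let $\xi_\tau:\kk\to\h\otimes\mathbb C^d$ be the column $(\tau^{\frac12}K_j^*)_j$. The partial trace $\tr_2$ over $\mathbb C^d$ sends $\xi_\tau\xi_\tau^*$ to $\tau$. Consider the rows $\Xi=(\xi_\rho\ \ \xi_\sigma)$ and $\hat\Xi=(\hr^{\frac12}\ \ \hs^{\frac12})$, both defined on $\kk\oplus\kk$. Then
\[
\Xi^*\Xi-\hat\Xi^*\hat\Xi=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad T=\E(\rho^{\frac12}\sigma^{\frac12})-\hr^{\frac12}\hs^{\frac12}.
\]
Take polar decompositions $\Xi=W|\Xi|$ and $\hat\Xi=\hat W|\hat\Xi|$ with $W$ an isometry. Since $\hat\Xi$ is onto, $\hat W^*$ is an isometry, and so is $Z=W\hat W^*$. By Lemma \ref{lem:standard} (c),
\[
\|Z\hr^{\frac12}-\xi_\rho\|_2^2+\|Z\hs^{\frac12}-\xi_\sigma\|_2^2=\big\||\hat\Xi|-|\Xi|\big\|_2^2\le2\|T\|_1 .
\]
Take $\R=\tr_2(Z\cdot Z^*)$. Apply Lemma \ref{lem:standard} (d) to the adjoints of the matrices on the left, and use that $F$ does not decrease under $\tr_2$.
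\end{proof}

\begin{lem}\label{lem:polar}
Let $\R$ be a channel, $\tau,\rho$ states and $W,U$ unitaries. Then
\[
1-F(\rho,\R(\tau))\le2\|\R(W^*\tau)-U^*\rho\|_1 .
\]
\end{lem}

\begin{proof}
Let $a$ be the norm on the right. Write $\R=\sum_jM_j\cdot M_j^*$ and form the columns $\eta=(\tau^{\frac12}M_j^*)_j$ and $\xi=(\tau^{\frac12}WM_j^*U^*)_j$. They are unit vectors for $\|\cdot\|_2$, with $\eta^*\eta=\R(\tau)$ and $\xi^*\eta=U\R(W^*\tau)$. So $\|\xi^*\eta-\rho\|_1=a$. For $\zeta_\pm=\frac12(\eta\pm\xi)$ we have
\[
\|\zeta_-\|_2^2=\tfrac12(1-\Re\tr\xi^*\eta)\le\tfrac a2,\qquad \zeta_+^*\zeta_+=\tfrac12(\xi^*\eta+\eta^*\xi)+\zeta_-^*\zeta_-.
\]
Thus $\|\zeta_+^*\zeta_+-\rho\|_1\le\frac{3a}2$. After adding zero terms if necessary, we can write $\zeta_+=T|\zeta_+|$ with $T$ an isometry. By Lemma \ref{lem:standard} (c), $\|\eta-T\rho^{\frac12}\|_2\le\sqrt{a/2}+\sqrt{3a/2}\le2\sqrt a$. Now use Lemma \ref{lem:standard} (d).
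\end{proof}

We now construct the holomorphic functions. Let $(\alpha,z)$ be as in Theorem \ref{thm:DPI}, and assume that $\rho,\sigma,\hr,\hs$ are faithful. Write
\begin{equation}\label{eq:X}
X:=\rho^{\frac p2}\sigma^{\frac q2}=nU\omega^{\frac1{2z}},\qquad \hat X:=\hr^{\frac p2}\hs^{\frac q2}=\hat n\hat U\ho^{\frac1{2z}},
\end{equation}
with $n,\hat n>0$, unitaries $U,\hat U$ and faithful states $\omega,\ho$. (Here $\ho$ need not equal $\E(\omega)$.) Then $Q(\rho||\sigma)=n^{2z}$ and $Q(\hr||\hs)=\hat n^{2z}$. With $N:=\max\{n,\hat n\}$ and $\ve:=|n-\hat n|/N$ we get
\begin{equation}\label{eq:gap}
N^m\ve\le|n^m-\hat n^m|=\Gamma .
\end{equation}
Fix a Stinespring isometry $V:\h\to\kk\otimes\h'$, so that $\E^\dagger(y)=V^*(y\otimes\un)V$. When $y\in\bk$ multiplies an operator with values in $\kk\otimes\h'$, we write $y$ for $y\otimes\un$. For $w,v\in\mathbb C$ put
\[
a(w):=\hr^{-w}\hat U\ho^{w},\qquad A(w):=\rho^wV^*a(w),\qquad B(v):=\ho^v\hs^{-v}V\sigma^v,
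\]
\[
H(w,v):=\tr\big[\omega^{1-w-v}U^*A(w)B(v)\big],\qquad G(w,v):=\tr\big[\omega^{1-w-v}B(\bar w)^*B(v)\big].
\]
Both functions are entire. Set $h:=1-\Re H$ and $g:=1-\Re G$.

\begin{lem}\label{lem:H}
Let $w,v\in S$.
\begin{enumerate}
\item We have $\|A(w)\|_{1/\Re w}\le1$ and $\|B(v)\|_{1/\Re v}\le1$. Consequently $|H(w,v)|\le1$ and $|G(w,v)|\le1$.
\item The map $\Phi_{w,v}(y):=\rho^w\E^\dagger(\hr^{-w}y\hs^{-v})\sigma^v$ is a contraction for $\|\cdot\|_{1/\Re(w+v)}$ if $\Re(w+v)>0$.
\item If $\alpha<1$, then $H(\frac p2,\frac q2)=1-\ve$. If $\alpha>1$, then $H(1-\frac p2,\frac s2)=1-\ve$ and $G(\frac s2,\frac s2)\ge(1-\ve)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\Re v=0$, $B(v)$ is an isometry. On $\Re v=\frac12$,
\[
\|B(v)\|_2^2=\tr\big[\sigma\,\E^\dagger(\hs^{-\bar v}\ho\hs^{-v})\big]=\tr\ho=1 .
\]
Lemma \ref{lem:standard} (a) gives the bound for $B$. The same argument applies to $A$, and the bounds for $H$ and $G$ follow from H\"older's inequality.

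(2) We have $\Phi_{w,v}(\hat U\ho^{w+v})=A(w)B(v)$, and the proof of (1) works for any unitary and any faithful state in place of $\hat U$ and $\ho$. Every invertible $y$ of norm one has this form, and invertible matrices are dense.

(3) If $\alpha<1$, then $A(\frac p2)B(\frac q2)=\Phi_{\frac p2,\frac q2}(\hat X)/\hat n=X/\hat n$, so $H(\frac p2,\frac q2)=n/\hat n$. If $\alpha>1$, take $(w,v)=(1-\frac p2,\frac s2)$, so that $w+v=1-\frac1{2z}$. With $y=\hat U\ho^{1-\frac1{2z}}$,
\[
nH(w,v)=\tr\big[X^*\Phi_{w,v}(y)\big]=\tr\big[\rho\,\E^\dagger(\hr^{\frac p2-1}y\hs^{-\frac s2})\big]=\tr[\hat X^*y]=\hat n .
\]
In both cases the ratio is at most $1$ by (1), so it equals $1-\ve$. Finally, for real $w,v\in S$ we have $\|\omega^{\frac12-w}U^*A(w)\|_2\le1$. The Cauchy--Schwarz inequality gives $|H(w,v)|^2\le\|B(v)\omega^{\frac12-v}\|_2^2=G(v,v)$.
\end{proof}

\section{Proof of main result}\label{sect:proof}

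\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
We may assume that $\rho,\sigma,\hr,\hs$ are faithful. Indeed, if $\alpha<1$, then $\delta$ and $\Gamma$ are continuous in $(\rho,\sigma)$, and $\kk$ can be replaced by the support of $\E(\un)$. If $\alpha>1$, we restrict to the supports of $\sigma$ and $\hs$, and approximate $\rho$ by $(1-t)\rho+t\sigma$. For $\alpha>1$ it suffices to prove \eqref{eq:petz}, because $\R(\hs)=\sigma$.

The functions $h$ and $g$ are nonnegative on $S\times S$ and harmonic in each variable. Suppose that the point given in Lemma \ref{lem:H} (3) is interior to $S\times S$. Applying Lemma \ref{lem:standard} (b) in each variable, we see that the corresponding function is $\lesssim\ve$ at any interior point that depends only on $(\alpha,z)$. For regular pairs, this applies to $h$ in Cases 1 and 2 below, and to $g$ in Cases 3 and 4.

\medskip
\textbf{Case 1}: $\alpha<1$. Here $0<p,q<1$ and $\kappa=m$. Take the reflected point $(w,v)=(\frac{1-p}2,\frac{1-q}2)$, for which $w+v=1-\frac1{2z}$, and put
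\[
Y:=\Phi_{w,v}^\dagger(X)=\hr^{-w}\E(\rho^{\frac12}\sigma^{\frac12})\hs^{-v}.
\]
By Lemma \ref{lem:H} (2) and duality, $\|Y\|_{2z}\le n$. Moreover
\[
H(w,v)=\tfrac1n\big\langle X,\Phi_{w,v}(\hat U\ho^{1-\frac1{2z}})\big\rangle=\big\langle\tfrac1nY,\hat U\ho^{1-\frac1{2z}}\big\rangle .
\]
Since $h(w,v)\lesssim\ve$, Lemma \ref{lem:convex} and \eqref{eq:gap} give $\|Y-\hat X\|_{2z}^m\lesssim\Gamma$. By Lemma \ref{lem:gram} and H\"older's inequality,
\[
\delta\le\|\hr^w(Y-\hat X)\hs^v\|_1\le\|Y-\hat X\|_{2z}\lesssim\Gamma^{\frac1m}.
\]

\medskip
\textbf{Case 2}: $\alpha>1$ and $1<p<2$. Consider the entire function
\[
L(u):=\hr^u\hs^{-u}V\sigma^{\frac12}-V\rho^u\sigma^{\frac12-u}.
\]
Lemma \ref{lem:standard} (d) gives $1-F(\rho,\R_0(\hr))\le\frac12\|L(\frac12)\|_2^2$. To estimate $L(\frac12)$ we decompose it into frequencies. For $\lambda\in\mathbb R$ put
\begin{equation}\label{eq:Llambda}
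L_\lambda:=\frac1{2\pi}\int_{\mathbb R}e^{(u-\frac12)^2-\lambda u}L(u)\,dt,\qquad u=c+it .
\end{equation}
By Cauchy's theorem this does not depend on $c\in\mathbb R$. Fourier inversion on the line $c=\frac12$ gives
\begin{equation}\label{eq:inversion}
L(\tfrac12)=\int_{\mathbb R}e^{\frac\lambda2}L_\lambda\,d\lambda .
\end{equation}
We have $\|L(it)\sigma^{-\frac12}\|_\infty\le2$. For $y\in\bk$, each of the two terms of $yL(\frac12+it)$ has the same Hilbert--Schmidt norm as $y\hr^{\frac12}\in\bk$. Taking $c=0$ and $c=\frac12$, we obtain
\begin{equation}\label{eq:apriori}
\|L_\lambda\sigma^{-\frac12}\|_\infty\lesssim1,\qquad \|yL_\lambda\|_2\lesssim e^{-\frac\lambda2}\|y\hr^{\frac12}\|_2 .
\end{equation}
In particular $\|L_\lambda\|_2\lesssim1$. We claim that
\begin{equation}\label{eq:claim}
\|L_\lambda\|_2\lesssim(\Gamma e^{-\kappa\lambda})^\vartheta,\qquad\text{where }\vartheta=\tfrac1{2z}\text{ if }z\ge1,\text{ and }\vartheta=\tfrac z2\text{ if }z<1 .
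\end{equation}
Since $\kappa\vartheta=\frac12\min\{p,\alpha\}>\frac12$, the claim and \eqref{eq:inversion} yield
\[
\|L(\tfrac12)\|_2\lesssim\int_{\mathbb R}e^{\frac\lambda2}\min\big\{1,(\Gamma e^{-\kappa\lambda})^\vartheta\big\}\,d\lambda\lesssim\Gamma^{\frac1{2\kappa}},
\]
which proves \eqref{eq:petz}. For the claim, put $w=\frac p2-u$ and $v=\frac1{2z}-w=u-\frac s2$. Then \eqref{eq:X} gives
\begin{equation}\label{eq:Lfactor}
L(u)=\big[\hat n\,a(w)B(v)-nV\rho^{-w}U\omega^{\frac1{2z}}\big]\sigma^{\frac12-v}.
\end{equation}

\emph{Proof of \eqref{eq:claim} for $z\ge1$.} Here $\kappa=\alpha$ and $m=2z$. Let $\Re w=0$. Then $\Re v=\frac1{2z}\le\frac12$ and $a(w)$ is unitary, so $\|a(w)B(v)\|_{2z}\le1$. Also $W=V\rho^{-w}U$ is an isometry, and $H(w,v)=\tr[\omega^{1-\frac1{2z}}W^*a(w)B(v)]$. By \eqref{eq:Lfactor}, H\"older's inequality and Lemma \ref{lem:convex},
\[
\|L(\tfrac p2-w)\|_2^{2z}\lesssim N^{2z}\big(h(w,\tfrac1{2z}-w)+\ve\big).
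\]
The function $w\mapsto h(w,\frac1{2z}-w)$ is nonnegative and harmonic on $0\le\Re w\le\frac1{2z}$, and it is $\lesssim\ve$ at $w=\frac1{4z}$. So Lemma \ref{lem:standard} (b) and \eqref{eq:gap} give $\int\|L(\frac p2+it)\|_2^{2z}d\mu(t)\lesssim\Gamma$. Taking $c=\frac p2$ in \eqref{eq:Llambda} and using Jensen's inequality, we get $\|L_\lambda\|_2\lesssim e^{-\frac{p\lambda}2}\Gamma^{\frac1{2z}}$, as claimed.

\emph{Proof of \eqref{eq:claim} for $z<1$.} Here $\kappa=p$ and $m=2$. Put $\gamma:=\frac1{2z}-\frac12\in(0,\frac12)$. The matrices
\[
x_t:=B(\tfrac12+it)\omega^{-it},\qquad y_t:=a(it)^*V\rho^{-it}U\omega^{\frac12+it}
\]
are unit vectors for $\|\cdot\|_2$, and $\langle y_{t'},x_t\rangle=H(it',\frac12+it)$. Let $\Omega:=\int x_t\,d\mu(t)$. Lemma \ref{lem:standard} (b), used in each variable, gives
\begin{equation}\label{eq:Omega}
\int\big(\|x_t-\Omega\|_2^2+\|y_t-\Omega\|_2^2\big)d\mu(t)=\iint\|x_t-y_{t'}\|_2^2\,d\mu(t)\,d\mu(t')\lesssim\ve .
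\end{equation}
Split \eqref{eq:Lfactor} as $L=L'+L''$, where
\begin{align*}
L'(u)&:=a(w)\big[\hat nB(v)-n\Omega\omega^{v-\frac12}\big]\sigma^{\frac12-v},\\
L''(u)&:=n\big[a(w)\Omega\omega^{v-\frac12}-V\rho^{-w}U\omega^{\frac1{2z}}\big]\sigma^{\frac12-v}.
\end{align*}
Both are finite sums of exponentials, so in \eqref{eq:Llambda} they can be integrated along different lines. We use the lines on which
\begin{align*}
L'(\tfrac p2-\gamma+it)&=a(\gamma-it)\,[\hat nx_t-n\Omega]\,\omega^{it}\sigma^{-it},\\
L''(\tfrac p2-it)&=n\,a(it)\,[\Omega-y_t]\,\omega^{\gamma-it}\sigma^{-\gamma+it}.
\end{align*}
The factors $a(\gamma-it)$ and $\omega^{\gamma-it}\sigma^{-\gamma+it}$ may have large norm. We control them by testing against $L_\lambda$ itself. Put $b:=\|L_\lambda\|_2$ and consider
\[
\zeta\mapsto\ho^\zeta\hat U^*\hr^{-\zeta}L_\lambda\qquad\text{and}\qquad\zeta\mapsto L_\lambda\sigma^{-\zeta}\omega^\zeta .
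\]
On $\Re\zeta=0$ both have Hilbert--Schmidt norm $b$. On $\Re\zeta=\frac12$ their norms are $\lesssim e^{-\frac\lambda2}$ and $\lesssim1$, respectively, by \eqref{eq:apriori}. Lemma \ref{lem:standard} (a) at $\zeta=\gamma+it$ gives
\[
\|a(\gamma-it)^*L_\lambda\|_2\lesssim e^{-\gamma\lambda}b^{1-2\gamma},\qquad\|L_\lambda\sigma^{-\gamma-it}\omega^{\gamma+it}\|_2\lesssim b^{1-2\gamma}.
\]
Therefore, by \eqref{eq:Omega} and \eqref{eq:gap},
\begin{align*}
b^2&\lesssim\int\Big(e^{-(\frac p2-\gamma)\lambda}\big|\langle L_\lambda,L'(\tfrac p2-\gamma+it)\rangle\big|+e^{-\frac{p\lambda}2}\big|\langle L_\lambda,L''(\tfrac p2-it)\rangle\big|\Big)d\mu(t)\\
&\lesssim e^{-\frac{p\lambda}2}b^{1-2\gamma}N\int\big(\ve+\|x_t-\Omega\|_2+\|y_t-\Omega\|_2\big)d\mu(t)\lesssim e^{-\frac{p\lambda}2}b^{1-2\gamma}\,\Gamma^{\frac12}.
\end{align*}
As $1+2\gamma=\frac1z$, this says $b\lesssim(\Gamma e^{-p\lambda})^{\frac z2}$, as claimed.

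\medskip
\textbf{Case 3}: $\alpha>1$ and $p=2$. Regularity forces $z<1$, so $\kappa=m=2$. With $\gamma=\frac1{2z}-\frac12$ as above, we have $\gamma+\frac s2=\frac12$. Put $Y_t:=B(\frac12-it)^*B(\gamma-it)$. Then $\|Y_t\|_{2z}\le1$ and $\tr(\omega^{1-\frac1{2z}}Y_t)=G(\frac12+it,\gamma-it)$. From \eqref{eq:X} we get
\[
\hat nY_t\sigma^{\frac s2}=\R_t(\hat U^*\hr),\qquad n\omega^{\frac1{2z}}\sigma^{\frac s2}=U^*\rho .
\]
Hence H\"older's inequality and Lemma \ref{lem:convex} give
\[
\|\R_t(\hat U^*\hr)-U^*\rho\|_1^2\lesssim N^2\big(g(\tfrac12+it,\gamma-it)+\ve\big).
\]
The function $w\mapsto g(w,\frac1{2z}-w)$ is nonnegative and harmonic on $\gamma\le\Re w\le\frac12$, and it is $\lesssim\ve$ at $w=\frac1{4z}$. By Lemma \ref{lem:standard} (b) and Jensen's inequality, the channel $\R=\int\R_t\,d\mu(t)$ satisfies $\|\R(\hat U^*\hr)-U^*\rho\|_1\lesssim\Gamma^{\frac12}$. Now \eqref{eq:petz} follows from Lemma \ref{lem:polar}.

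\medskip
\textbf{Case 4}: $\alpha>1$ and $p=1$. Here $z=\kappa=\alpha$, $m=2\alpha$ and $s=1-\frac1\alpha$. We assume only that $\E$ is positive and trace preserving, and work with the diagonal of $G$, which still makes sense:
\[
Y(\zeta):=\sigma^\zeta\E^\dagger(\hs^{-\zeta}\ho^{2\zeta}\hs^{-\zeta})\sigma^\zeta,\qquad G(\zeta,\zeta)=\tr[\omega^{1-2\zeta}Y(\zeta)].
\]
By the Russo--Dye theorem, $\E^\dagger$ contracts the operator norm and $\R_0$ contracts the trace norm. So $\|Y(it)\|_\infty\le1$ and $\|Y(\frac12+it)\|_1\le1$. Lemma \ref{lem:standard} (a) gives $\|Y(\zeta)\|_{1/(2\Re\zeta)}\le1$ on $S$, and thus $|G(\zeta,\zeta)|\le1$ there. Since $n^2\omega^{1-s}=\sigma^{-\frac s2}\rho\sigma^{-\frac s2}$, and likewise with hats, we find $G(\frac s2,\frac s2)=(\hat n/n)^2=(1-\ve)^2$. By Harnack's inequality, $1-G(v,v)\lesssim\ve$ at $v:=\frac1{2\alpha}$.

The matrix $Y(v)$ is positive. Its square root $T$ satisfies $\|T\|_{2\alpha}\le1$. Apply Lemma \ref{lem:standard} (a) to $\zeta\mapsto T\omega^\zeta$ on $0\le\Re\zeta\le1-v$, with $r_0=2\alpha$ and $r_1=1$. This gives
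\[
G(v,v)=\|T\omega^{\frac12-v}\|_2^2\le\|T\omega^{1-v}\|_1^{\frac{1-2v}{1-v}},
\]
so $1-\|T\omega^{1-v}\|_1\lesssim\ve$. Choose a unitary $W$ with $\tr(\omega^{1-v}W^*T)=\|T\omega^{1-v}\|_1$. By Lemma \ref{lem:convex}, $\|\hat nT-nW\omega^v\|_{2\alpha}^{2\alpha}\lesssim\Gamma$. Now put $\xi=\hat nT\sigma^{\frac s2}$ and $\eta=nW\omega^v\sigma^{\frac s2}$. Then $\xi^*\xi=\R_0(\hr)$ and $\eta^*\eta=\rho$, and H\"older's inequality gives $\|\xi-\eta\|_2\lesssim\Gamma^{\frac1{2\alpha}}$. Lemma \ref{lem:standard} (d) yields \eqref{eq:petz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
For small $\eta>0$ we construct triples with $\Gamma=O(\eta^\kappa)$ and $\delta\ge c\eta$, where $c>0$ does not depend on $\eta$.

\medskip
\textbf{Case 1}: $\alpha<1$. Let $\tau$ be a faithful state on $\mathbb C^k$, and let $D,T$ be $k\times k$ matrices with $\|D\pm T\|_\infty<1$. Put
\[
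O=\begin{pmatrix}D&0\\0&D\end{pmatrix},\qquad\hat O=\begin{pmatrix}D&T\\T&D\end{pmatrix},\qquad\tau_2=\frac12\begin{pmatrix}\tau&0\\0&\tau\end{pmatrix}.
\]
Both $O$ and $\hat O$ are strict contractions. Choose isometries $J_1,J_2,\hat J_1,\hat J_2:\mathbb C^{2k}\to\mathbb C^{4k}$ with $J_1^*J_2=O$ and $\hat J_1^*\hat J_2=\hat O$. Set $\rho=J_1\tau_2J_1^*$ and $\sigma=J_2\tau_2J_2^*$. The ranges of $J_1$ and $J_2$ are complementary, so the formula
\[
VJ_j(x\oplus y)=\hat J_j(x\oplus0)\otimes e_1+\hat J_j(0\oplus y)\otimes e_2,\qquad j=1,2,
\]
defines a map $V:\mathbb C^{4k}\to\mathbb C^{4k}\otimes\mathbb C^2$. It is an isometry because $O$ and $\hat O$ have the same diagonal blocks. For the channel $\E=\tr_2(V\cdot V^*)$ we have $\hr=\hat J_1\tau_2\hat J_1^*$ and $\hs=\hat J_2\tau_2\hat J_2^*$. With $M(Y):=\|\tau^{\frac p2}Y\tau^{\frac q2}\|_{2z}^{2z}$, this gives
\[
Q(\rho||\sigma)=M(D),\qquad Q(\hr||\hs)=\tfrac12\big(M(D+T)+M(D-T)\big).
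\]

If $z\le1$, take $k=1$, $D=1-\eta$ and $T=\frac\eta2$. Then $\Gamma=O(\eta^2)$. If $z>1$, take $k=2$, a fixed real non-diagonal $\tau$, and
\[
D=(1-\eta)e_1e_1^*,\qquad T=\frac\eta2\,\frac{(\tau^{-p}e_2)(\tau^{-q}e_2)^*}{\langle e_1,\tau^{-p}e_2\rangle\langle e_1,\tau^{-q}e_2\rangle}.
\]
The rank one matrices $\tau^{\frac p2}D\tau^{\frac q2}$ and $\tau^{\frac p2}T\tau^{\frac q2}$ have orthogonal ranges, and so do their adjoints. Hence $M(D\pm T)=M(D)+M(T)$ and $\Gamma=M(T)=O(\eta^{2z})$. In both examples $T_{11}=\frac\eta2$. First order perturbation of the largest singular value gives $\|D\pm T\|_\infty=1-\eta\pm\frac\eta2+O(\eta^2)$. Thus
\[
\|O\|_\infty=1-\eta,\qquad\|\hat O\|_\infty=1-\tfrac\eta2+O(\eta^2).
\]

Let $\R$ attain $\delta$, let $Z$ be a Stinespring isometry of $\R$, and put $P_j=J_jJ_j^*$. Since $F(\rho,\R(\hr))^2\le\tr P_1\R(\hr)$, we have $\tr(\un-P_1)\R(\hr)\le2\delta$. The same holds for $P_2$ and $\hs$. Choose unit vectors $x_j$ in the range of $\hat J_j$ with $\langle x_1,x_2\rangle=\|\hat O\|_\infty$, and put $y_j=(P_j\otimes\un)Zx_j$. The nonzero eigenvalues of $\hr$ and $\hs$ do not depend on $\eta$, so $\|Zx_j-y_j\|^2\le C\delta$ with $C$ independent of $\eta$. As $\|P_1P_2\|_\infty=1-\eta$, we get
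\[
2\eta(1-C\delta)\le2\eta\|y_1\|\|y_2\|\le\|y_1-y_2\|^2\le\big(\|x_1-x_2\|+2\sqrt{C\delta}\big)^2 .
\]
Since $\|x_1-x_2\|^2=\eta+O(\eta^2)$, this forces $\delta\ge c\eta$.

\medskip
\textbf{Case 2}: $\alpha>1$. On $\mathbb C^4$, with basis $e_0,\dots,e_3$, let $\psi=\cos\phi\,e_1+\sin\phi\,e_3$ and
\[
\rho=(1-\eta)e_0e_0^*+\eta\psi\psi^*,\qquad\sigma=\operatorname{diag}(\tfrac12-t,\tfrac14,\tfrac14,t),
\]
where $\phi\in\{0,\frac\pi4\}$ and $0<t\le\frac14$. Let $\E$ have Kraus operators $\un-e_2e_2^*$ and $e_1e_2^*$. Then $\hr=\rho$ and $\hs=\operatorname{diag}(\frac12-t,\frac12,0,t)$. We compute
\begin{align*}
Q(\rho||\sigma)&=(1-\eta)^\alpha(\tfrac12-t)^{1-\alpha}+\eta^\alpha\big(4^s\cos^2\phi+t^{-s}\sin^2\phi\big)^z,\\
F(\rho,\sigma)&=\sqrt{(1-\eta)(\tfrac12-t)}+\sqrt{\eta\big(\tfrac14\cos^2\phi+t\sin^2\phi\big)}.
\end{align*}
For $(\hr,\hs)$ the same formulas hold with the number $4$ replaced by $2$. So $F(\hr,\hs)-F(\rho,\sigma)\ge c\sqrt\eta$, uniformly in $t$. The Bures distance $d=\sqrt{2-2F}$ is a metric that contracts under channels, whence $d(\rho,\sigma)-d(\hr,\hs)\le2\sqrt\delta$. It follows that $\delta\ge c'\eta$, uniformly in $t$.

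If $z\ge1$, take $\phi=0$ and $t=\frac14$. Then $\Gamma=(4^{sz}-2^{sz})\eta^\alpha$. If $z<1$, take $\phi=\frac\pi4$ and let $t\to0$ with $\eta$ fixed. The mean value theorem gives
\[
\Gamma\to\tfrac12(4^s-2^s)\eta^p,\qquad Q(\rho||\sigma)^\beta-Q(\hr||\hs)^\beta\to0\quad\text{for }0<\beta<\tfrac1z .
\]
This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
If $\delta=0$, then $\|\hr-\hs\|_1=\|\rho-\sigma\|_1$. So it is enough to find triples with $\Gamma=0$ for which the trace distance decreases.

Let $z=\alpha<1$. On $\mathbb C^2$ take $\sigma=e_1e_1^*$ and $\rho=\frac12(e_1+e_2)(e_1+e_2)^*$, and let $\E$ be the projection onto diagonal matrices. Both values of $Q$ equal $2^{-z}$, while the trace distance drops from $\sqrt2$ to $1$. The case $z=1-\alpha$ follows by exchanging $(\rho,\alpha)$ with $(\sigma,1-\alpha)$, which leaves $Q$ unchanged.

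Let $z=\alpha-1$. Let $\E:\mathcal B(\mathbb C^2)\to\mathcal B(\mathbb C^3)$ have Kraus operators $e_1e_1^*+2^{-\frac12}e_2e_2^*$ and $2^{-\frac12}e_3e_2^*$, and take
\begin{equation}\label{eq:example}
\rho=e_1e_1^*,\quad\sigma=\frac14\begin{pmatrix}3&1\\1&1\end{pmatrix},\quad\text{so that}\quad\hr=e_1e_1^*,\quad\hs=\frac18\begin{pmatrix}6&\sqrt2&0\\\sqrt2&1&0\\0&0&1\end{pmatrix}.
\end{equation}
Since $(\sigma^{-1})_{11}=(\hs^{-1})_{11}=2$, both values of $Q$ equal $2^z$. The trace distance drops from $\frac{\sqrt2}2$ to $\frac{1+\sqrt{17}}8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Let $(\alpha,z)\notin\{(\frac12,\frac12),(2,1)\}$, let $\rho,\sigma$ be faithful, and suppose that $\Gamma=0$. After restricting $\kk$, the states $\hr,\hs$ are faithful too. Regular pairs are covered by (i). Exchanging $(\rho,\alpha)$ with $(\sigma,1-\alpha)$ if necessary, we are left with two cases: $q=1$ and $0<p<1$, or $q=-1$ and $1<p<2$.

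In both cases $n=\hat n$, and by Lemma \ref{lem:H} the function $w\mapsto H(w,\frac12)$ attains the value $1$ in the interior of $S$. By the maximum principle it is identically $1$. Now $H(it,\frac12)$ is the inner product of the unit vectors $V\rho^{-it}U\omega^{\frac12+it}$ and $a(it)B(\frac12)$, so these vectors coincide. At $t=0$ this reads $\hat UB(\frac12)=VU\omega^{\frac12}$. Put $\nu=U\omega U^*$ and $\hat\nu=\hat U\ho\hat U^*$. Substituting back and cancelling the invertible factor $U\omega^{\frac12}$, we get
\[
\hr^{-w}\hat\nu^wV=V\rho^{-w}\nu^w
\]
for imaginary $w$, and hence for all $w\in\mathbb C$. The pairs $(\hat y,y)$ of invertible matrices with $\hat yV=Vy$ form a group. By \eqref{eq:X},
\[
\rho^{-\frac q2}\sigma^q\rho^{-\frac q2}=n^2\big(\rho^{-\frac1{2z}}\nu^{\frac1{2z}}\big)\big(\rho^{\frac1{2z}}\nu^{-\frac1{2z}}\big)^{-1},
\]
and likewise with hats. So $(\hr^{-\frac q2}\hs^q\hr^{-\frac q2},\rho^{-\frac q2}\sigma^q\rho^{-\frac q2})$ belongs to this group. Taking inverses if $q=-1$, we conclude that $\E^\dagger(\hr^{-\frac12}\hs\hr^{-\frac12})=\rho^{-\frac12}\sigma\rho^{-\frac12}$. The Petz map formed with $\rho$ in place of $\sigma$ therefore recovers both states, and $\delta=0$.

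It remains to treat the two exceptional points. At $(2,1)$, replace $\rho$ in \eqref{eq:example} by the faithful state $\frac12(\rho+\sigma)$. This changes both values of $Q$ from $2$ to $\frac54$, and halves both trace distances. At $(\frac12,\frac12)$ we have $Q=F$. Let $\sigma$ be a faithful non-diagonal state on $\mathbb C^2$ with diagonal entries $\frac12$. Put $\rho=M\sigma M$ with $M=\operatorname{diag}(\sqrt{3/2},\sqrt{1/2})$, and let $\E$ be the projection onto diagonal matrices. Then $F(\rho,\sigma)=\tr M\sigma=\tr M\hs=F(\hr,\hs)$. The traceless matrix $\rho-\sigma$ is not diagonal, so the trace distance strictly decreases.
\end{proof}

\end{document}
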